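\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defn}{\triangleq}
\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One half is the threshold:\\ Strong converses for multi-terminal memoryless channels under maximum error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error probabilities for which the maximum-error strong converse holds for all multi-terminal discrete memoryless channels. For any number of encoders and receivers, and any assignment of messages to them, the $\epsilon$-capacity region is the same for every $\epsilon\in(0,1/2)$. This covers the general multiple access and interference channels, whose maximum-error capacity regions are unknown. The proof turns any length-$n$ code with error below $1/2$ into codes with vanishing error, at a cost in rate of $O(1/\sqrt n)$. The threshold is sharp: the sum capacity of a two-user multiple access channel can jump at $\epsilon=1/2$ by an arbitrarily large amount. As $\epsilon\to1$ the regions increase to a second region, which is described exactly by the strong Fano's inequality of Graves and Wong. Outside that region the probability of correct decoding decays exponentially. The converses also hold for Gaussian channels.
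\end{abstract}

\section{Introduction}

A code for a multi-terminal discrete memoryless channel (DMC) has maximum error $\epsilon$ if, whichever messages are sent, each receiver errs with probability at most $\epsilon$. Let $\mcf C_\epsilon$ be the capacity region for such codes, and $\mcf C_0$ the region for vanishing maximum error. The strong converse asks whether $\mcf C_\epsilon=\mcf C_0$. For one sender and one receiver, Wolfowitz~\cite{wolf} showed that it does for all $\epsilon\in(0,1)$.

Graves and Wong~\cite{GW} sought a tool that would give such results for every multi-terminal DMC. Their strong maximum-error Fano's inequality says that, for any $\epsilon<1$ and any distribution of the messages, each receiver has equivocation $o(n)$ about the messages it wants. With independent uniform messages this leads to outer bounds of the familiar average-error kind. With two encoders, however, $\mcf C_0$ can be strictly smaller than the average-error region~\cite{dueck78}, and then no such bound can match it. No formula for $\mcf C_0$ is known even for the multiple access channel (MAC), where the question contains the zero-error problem of the binary adder channel. We therefore prove the converse by construction, building reliable codes out of unreliable ones.

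Our first result is that $\mcf C_\epsilon=\mcf C_0$ for every multi-terminal DMC and every $\epsilon\in(0,1/2)$. Protecting the given code by an outer code that corrects a fraction $\epsilon$ of wrong blocks would cost a constant fraction of the rate. Instead we use two decoders together. A smoothed decoder produces a list of small rate that contains the true message. The original decoder votes among the members of the list. Voting makes each false member unlikely to win, and randomly thinning each message set then makes their total weight small for all message tuples at once.

Our second result is that the statement becomes false at $\epsilon=1/2$, already for two-user MACs. The maximum-error criterion thus behaves differently from the average-error criterion, under which every MAC has a strong converse~\cite{dueck81,ahl82}. We also identify the limit of $\mcf C_\epsilon$ as $\epsilon\to1$, and show that the inequality of~\cite{GW} is both necessary and sufficient for it.

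Section~\ref{sec:back} reviews earlier work and section~\ref{sec:preview} states the model and the results. The two parts of the construction are developed in sections~\ref{sec:soft} and~\ref{sec:vote}. The converses are deduced in section~\ref{sec:conv}, the counterexamples are given in section~\ref{sec:fail}, and section~\ref{sec:end} lists what remains open.

\subsection{A note on notation}
Logarithms are natural, so one bit is $\log2$. We write $[1:J]=\{1,\dots,J\}$ and $|a|^+=\max(a,0)$. Scalars are added to vectors, and $|\cdot|^+$ is applied, coordinatewise. For $f\ge0$ and $p>0$, $\|f\|_p\defn(\E f^p)^{1/p}$.

\section{Background}\label{sec:back}

\subsection{Strong converses with several encoders}
Dueck~\cite{dueck81} and Ahlswede~\cite{ahl82} proved the strong converse for the MAC under average error. Kosut obtained a second-order term $O(\sqrt n)$~\cite{kosut}, also under maximum error~\cite{kosut21}. As he points out, the first-order term there is the average-error sum capacity, which may exceed the maximum-error one. Kosut and Kliewer~\cite{KK} related strong converses for general networks to edge removal, and noted that their results depend on the use of average error. Under maximum error, a single bit of cooperation can change a capacity region~\cite{LE}. We know of no earlier result comparing $\mcf C_\epsilon$ with $\mcf C_0$ exactly for the general MAC or interference channel, at any $\epsilon>0$.

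\subsection{Smoothing, lists, and uniquely decodable pairs}
Improving a bad code by the blowing up lemma goes back to Ahlswede and Dueck~\cite{AD}. Recently Beigi and Tomamichel~\cite{BT} used code conversion to prove strong converses for single-sender quantum channels without single-letter formulas. Our smoothing step is the method of Liu, van Handel and Verd\'u~\cite{LHV}, based on reverse hypercontractivity~\cite{borell,MOS}. The use of doubly exponential tail bounds to meet exponentially many constraints is standard for arbitrarily varying channels~\cite[Ch.~12]{CK}. What we add is the voting step, which makes such bounds available when there are several encoders.

Lists are known to increase zero-error capacity~\cite{elias}. Ahlswede and Cai~\cite{AC} studied the maximum-error region of the MAC with lists of negligible rate, and found it for a class of deterministic channels. Our counterexamples separate list decoding from unique decoding for MACs. Their upper bounds adapt a swapping argument of van Tilborg~\cite{vT}, and its combination with isoperimetry by Austrin et al.~\cite{AKKN}, both developed for the binary adder channel.

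\section{Preview of main results}\label{sec:preview}

We use the model of~\cite{GW}. There are $J$ messages, with values in finite sets $\mcf M_1,\dots,\mcf M_J$. Each of $L$ encoders sees a prescribed subset of the messages and maps it to a codeword in $\mcf X_l^n$. The subsets may overlap. Put $\mcf X=\mcf X_1\times\dots\times\mcf X_L$. Receiver $k\in[1:K]$ observes the input through a DMC $P_{Y_k|X}$, and applies a possibly stochastic decoder $\Phi_k$ to estimate the messages indexed by $S_k\subseteq[1:J]$. All alphabets are finite and $\beta\defn\max_k|\mcf Y_k|$. The \emph{success} of the code is
\[
\min_{k}\ \min_{m\in\mcf M_1\times\dots\times\mcf M_J}\Pr\{\Phi_k(Y_k^n)=m_{S_k}\mid m\},
\]
and its maximum error is one minus its success.\footnote{Stochastic encoders are allowed in~\cite{GW}, with the error maximized over all codewords of positive probability. Fixing one such codeword for each input of each encoder reduces that criterion to ours. Averaging over the encoders' randomness is a different criterion, which we do not consider.}

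For $\epsilon\in(0,1)$, let $\mcf C_\epsilon$ be the closure of the set of $R\in[0,\infty)^J$ such that, for all large $n$, some length-$n$ code has $\log|\mcf M_j|\ge nR_j$ for all $j$ and maximum error at most $\epsilon$. Define $\mcf C_0$ in the same way with maximum error tending to zero, and let
\[
\mcf C_*\defn\overline{\textstyle\bigcup_{\epsilon<1}\mcf C_\epsilon}.
\]
Each of these regions is closed, and is preserved when rates are decreased.

\smallskip
\subsubsection*{\textbf{Strong converse below one half}}
Every length-$n$ code with maximum error less than $1/2$ satisfies
\begin{equation}\label{eq:main}
\left(\frac1n\Big|\log|\mcf M_j|-2\sqrt{n\beta\log2}-\log2\Big|^+\right)_{j\in[1:J]}\in\mcf C_0 .
\end{equation}
Hence $\mcf C_\epsilon=\mcf C_0$ for all $\epsilon\in(0,1/2)$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:three}).

\smallskip
\subsubsection*{\textbf{Exponential strong converse beyond $\mcf C_*$}}
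At rates outside $\mcf C_*$ the success is exponentially small in $n$. At rates outside $\mcf C_0$ but interior to $\mcf C_*$, the best success eventually stays between a positive constant and $1/2$ (Corollary~\ref{cor:three}).

\smallskip
\subsubsection*{\textbf{Failure at one half}}
There are two-user MACs for which the sum capacity at $\epsilon=1/2$ exceeds that at every $\epsilon<1/2$ by any prescribed amount. The full strong converse also fails for the classical $q$-ary adder channel when $q$ is large (Theorem~\ref{thm:fail}).

\smallskip
\subsubsection*{\textbf{Application example}}
Take an arbitrary two-user interference channel, so that encoder $j$ sees only message $j$ and $S_k=\{k\}$. For weights $\lambda_1,\lambda_2\ge0$ summing to one, let $C_\lambda$ be the maximum of $\lambda_1R_1+\lambda_2R_2$ over $\mcf C_0$. By~\eqref{eq:main}, every code of every length $n$ with maximum error below $1/2$ obeys
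\[
\lambda_1\log|\mcf M_1|+\lambda_2\log|\mcf M_2|\le nC_\lambda+2\sqrt{n\beta\log2}+\log2 .
\]
The first-order term is the true maximum-error capacity, and no condition on the strength of the interference is needed.

\section{Soft decoders}\label{sec:soft}

We first prove a form of the strong Fano's inequality that holds for each message tuple separately. The method of this section is that of~\cite{LHV}.

\begin{define}\label{def:unc}
The encoders of a code have \emph{uncertainty at most $\Delta$} if, for every $k$ and $j\in S_k$, there is a conditional distribution $\pi_{kj}(\cdot|y^n)$ on $\mcf M_j$ with the following property. Given any message tuple $m$, the variable $-\log\pi_{kj}(m_j|Y_k^n)$ has mean at most $\Delta$ and finite variance.
\end{define}

The next lemma is a special case of reverse hypercontractivity~\cite{MOS}. We include a direct proof.

\begin{lemma}\label{lem:rhc}
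Let $Y^n$ have independent coordinates with laws $P_1,\dots,P_n$ on a finite set, and let $p\in(0,1)$. For $f\ge0$ put
\[
Tf(y^n)\defn\sum_{\tilde y^n}f(\tilde y^n)\prod_{t=1}^n\big[(1-p)\one\{\tilde y_t=y_t\}+pP_t(\tilde y_t)\big].
\]
Then $\E\log Tf(Y^n)\ge\log\|f\|_p$.
\end{lemma}
\begin{IEEEproof}
Let $n=1$. The case $\E f=0$ is trivial, so scale to $\E f=1$. For $s\ge0$ write $z=p+(1-p)s$ and
\[
\psi(s)=\log z-\frac{s^p-1}{p}+p(s-1),\qquad \psi'(s)=\frac{1-p}{z}+p-s^{p-1}.
\]
We use the weighted arithmetic--geometric mean inequality twice. If $0<s<1$, then $s^{1-p}\le z\le1$, so $\frac{1-p}z+p\le\frac1z\le s^{p-1}$. If $s>1$, then $z\le s$, so $\frac{1-p}z+p\ge z^{p-1}\ge s^{p-1}$. Thus $\psi\ge\psi(1)=0$. Taking the mean of $\psi(f)$ gives
\[
\E\log Tf\ge\frac{\E f^p-1}{p}\ge\log\|f\|_p .
\]

For $n>1$, let $T'$ be the operator on the coordinates $y'=(y_2,\dots,y_n)$, and let $F(y')=\|f(\cdot,y')\|_p$. The case $n=1$ and the concavity of $\|\cdot\|_p$ on nonnegative functions give
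\[
\E\log Tf(Y_1,y')\ge\log\|T'f(\cdot,y')\|_p\ge\log T'F(y').
\]
Average over $y'$, apply the induction hypothesis to $F$, and note that $\|F\|_p=\|f\|_p$.
\end{IEEEproof}

\begin{lemma}\label{lem:soft}
If a length-$n$ code has success at least $\alpha\in(0,1)$, then its encoders have uncertainty at most
\[
\Delta_n(\alpha)\defn2\sqrt{n\beta\log(1/\alpha)}+\log(1/\alpha).
\]
\end{lemma}
\begin{IEEEproof}
Fix $k$, $j\in S_k$ and $p\in(0,1)$. Let $\varphi_v(y^n)$ be the probability that $\Phi_k(y^n)$ estimates message $j$ to be $v$. Define
\[
\pi_{kj}(v|y^n)=\sum_{\tilde y^n}\varphi_v(\tilde y^n)\prod_{t=1}^n\frac{(1-p)\one\{\tilde y_t=y_t\}+p}{1-p+p|\mcf Y_k|}.
\]
This is a distribution in $v$. It is everywhere positive, because no $\varphi_v$ vanishes identically, so the required variances are finite.

Given $m$, the coordinates of $Y_k^n$ are independent. With $T$ as in Lemma~\ref{lem:rhc} for their laws, we have $\pi_{kj}(m_j|\cdot)\ge e^{-np\beta}T\varphi_{m_j}$. Also $\E\varphi_{m_j}^p\ge\E\varphi_{m_j}\ge\alpha$. Therefore
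\[
\E\big[-\log\pi_{kj}(m_j|Y_k^n)\bigm|m\big]\le np\beta+\frac1p\log\frac1\alpha .
\]
Choose $p=s/(1+s)$ with $s=\sqrt{\log(1/\alpha)/(n\beta)}$.
\end{IEEEproof}

\section{Voting and thinning}\label{sec:vote}

We now convert small uncertainty into small maximum error. Nothing in this section requires the channel alphabets to be finite. We start with a form of the Chernoff bound.

\begin{lemma}\label{lem:thin}
Give the elements of a finite set weights in $[0,\theta]$ with sum at most $\Lambda$. Keep each element independently with probability $\rho$, and let $W$ be the total weight kept. Then for all $s>0$,
\[
\Pr\{W\ge s\}\le(e\rho\Lambda/s)^{s/\theta}.
\]
\end{lemma}
\begin{IEEEproof}
We may assume $b\defn s/(\rho\Lambda)>1$. Since $b^x\le1+bx$ on $[0,1]$, independence gives $\E\, b^{W/\theta}\le e^{b\rho\Lambda/\theta}=e^{s/\theta}$. Apply Markov's inequality.
\end{IEEEproof}

\begin{theorem}\label{thm:convert}\textbf{(Conversion theorem)}
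Suppose the encoders of a length-$n$ code have uncertainty at most $\Delta$, and let $r_j=\frac1n\big|\log|\mcf M_j|-\Delta\big|^+$.
\begin{enumerate}
\item If the code has success $\alpha>1/2$, then $r\in\mcf C_0$.
\item In every case, $r\in\mcf C_*$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Fix $\gamma>0$. We use the given code in $N$ consecutive blocks, and let $N\to\infty$ with the code and $\gamma$ fixed. Lengths that are not multiples of $n$ are handled by padding.

A word $w_j\in\mcf M_j^N$ records the values of message $j$ in the $N$ blocks. Given $w=(w_1,\dots,w_J)$, the outputs of different blocks are independent. The new code will restrict each $w_j$ to a set $\mcf A_j$. Since each message is restricted separately, no encoder needs to know more messages than before.

\emph{Lists.} Let $Y_k^{(i)}$ be the output of receiver $k$ in block $i$. For $j\in S_k$ the receiver forms
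\[
\mcf L_{kj}=\Big\{v\in\mcf M_j^N:\ \prod_{i=1}^N\pi_{kj}\big(v_i\big|Y_k^{(i)}\big)\ge\frac1\Lambda\Big\},\qquad\Lambda\defn e^{N(\Delta+\gamma)}.
\]
The products sum to one over $v$, so $|\mcf L_{kj}|\le\Lambda$. The given code has finitely many message tuples, so the variances in Definition~\ref{def:unc} are bounded. Chebyshev's inequality now gives
\begin{equation}\label{eq:inlist}
\Pr\{w_j\notin\mcf L_{kj}\mid w\}=O(1/N)\quad\text{uniformly in }w .
\end{equation}

\emph{Thinning.} Let $d=\lceil\sqrt N\rceil$. A Hamming ball of radius $d$ in $\mcf M_j^N$ has at most $(N|\mcf M_j|)^d=e^{o(N)}$ words. Greedy selection therefore gives $\mcf D_j\subseteq\mcf M_j^N$ with minimum distance at least $d$ and $\log|\mcf D_j|=N\log|\mcf M_j|-o(N)$.

If $\log|\mcf M_j|\le\Delta+2\gamma$, let $\mcf A_j$ be a single word of $\mcf D_j$. Such a message needs no decoding and is ignored below. Otherwise form $\mcf A_j$ by keeping each word of $\mcf D_j$ independently with probability
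\[
\rho\defn e^{-N(\Delta+2\gamma)},\qquad\text{so that}\qquad\rho\Lambda=e^{-N\gamma}.
\]
Here $\rho|\mcf D_j|\to\infty$, so $|\mcf A_j|\ge\rho|\mcf D_j|/2$ with probability tending to one. All rates of the new code are then at least $r_j-2\gamma/n-o(1)$.

\emph{Proof of 1).} Receiver $k$ also runs $\Phi_k$ on each block, with independent randomness. This gives estimates $V_1,\dots,V_N$ of the letters of $w_j$. Say that a word $v$ receives $|\{i:v_i=V_i\}|$ votes. The receiver outputs a member of $\mcf L_{kj}\cap\mcf A_j$ with the most votes, or an arbitrary word if that set is empty.

For $w\in\mcf D_1\times\dots\times\mcf D_J$ and $v\in\mcf D_j\setminus\{w_j\}$, define the weight
\[
\omega_{kj}(w,v)=\Pr\{v\in\mcf L_{kj}\text{ and $v$ receives at least as many votes as $w_j$}\mid w\}.
\]
These numbers do not depend on the thinning. Their sum over $v$ is at most $\Lambda$. The words $v$ and $w_j$ differ in at least $d$ blocks. In those blocks the variables $\one\{V_i=w_{j,i}\}-\one\{V_i=v_i\}$ are independent, lie in $[-1,1]$, and have mean at least $2\alpha-1>0$. By Hoeffding's inequality,
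\[
\omega_{kj}(w,v)\le\theta\defn e^{-d(2\alpha-1)^2/2}.
\]
Lemma~\ref{lem:thin} with $s=1/N$ shows that, over the random thinning and for large $N$,
\[
\Pr\Big\{\sum_{v\in\mcf A_j\setminus\{w_j\}}\omega_{kj}(w,v)\ge\frac1N\Big\}\le\big(eNe^{-N\gamma}\big)^{1/(N\theta)}\le2^{-1/(N\theta)}.
\]
Now $1/(N\theta)$ grows faster than any power of $N$, while there are only $e^{O(N)}$ triples $(k,j,w)$. Hence some thinning has the stated rates and makes all of these sums smaller than $1/N$. Fix it.

An error in message $j$ at receiver $k$ requires either $w_j\notin\mcf L_{kj}$, or the event defining $\omega_{kj}(w,v)$ for some $v\in\mcf A_j\setminus\{w_j\}$. By~\eqref{eq:inlist}, the maximum error of the new code is $O(1/N)$. Letting $\gamma\to0$ proves $r\in\mcf C_0$.

\emph{Proof of 2).} Use instead the weights $\Pr\{v\in\mcf L_{kj}\mid w\}$, with $\theta=1$. Fix a constant $s\ge e$ such that $s\gamma>\sum_j\log|\mcf M_j|$. By Lemma~\ref{lem:thin}, the weight kept for a given $(k,j,w)$ reaches $s$ with probability at most $e^{-Ns\gamma}$. There are at most $JK\prod_j|\mcf M_j|^N$ triples. Hence some thinning has the stated rates and, for every triple, leaves an expected number of at most $s$ false words in $\mcf L_{kj}\cap\mcf A_j$.

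By Markov's inequality and~\eqref{eq:inlist}, with probability at least $1/2-o(1)$ each of these sets at receiver $k$ contains the true word and at most $2Js$ others. Guessing uniformly and independently in each set gives success at least $\frac13(2Js+1)^{-J}$ for large $N$. This bound does not depend on $N$, so $|r-2\gamma/n|^+\in\mcf C_\epsilon$ for some $\epsilon<1$. Let $\gamma\to0$.
\end{IEEEproof}

\section{Strong converses}\label{sec:conv}

\begin{theorem}\label{thm:main}
Consider any multi-terminal DMC and any code of length $n$.
\begin{enumerate}
\item If its success exceeds $1/2$, then $\big(\frac1n\big|\log|\mcf M_j|-\Delta_n(1/2)\big|^+\big)_j\in\mcf C_0$.
\item If its success is at least $\alpha\in(0,1)$, then $\big(\frac1n\big|\log|\mcf M_j|-\Delta_n(\alpha)\big|^+\big)_j\in\mcf C_*$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Combine Lemma~\ref{lem:soft} with Theorem~\ref{thm:convert}.
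\end{IEEEproof}

Let $\alpha_n^*(R)$ be the supremum of the success over length-$n$ codes with $\log|\mcf M_j|\ge nR_j$ for all $j$.

\begin{cor}\label{cor:three}\textbf{(Maximum-error strong converses)}
For every multi-terminal DMC:
\begin{enumerate}
\item If $R\notin\mcf C_0$, then $\alpha_n^*(R)\le1/2$ for all large $n$. In particular, $\mcf C_\epsilon=\mcf C_0$ for all $\epsilon\in(0,1/2)$.
\item If $R$ is interior to $\mcf C_*$, then $\liminf_n\alpha_n^*(R)>0$.
\item If $R\notin\mcf C_*$, then $\alpha_n^*(R)\le e^{-cn}$ for some $c>0$ and all $n$.
\end{enumerate}
\end{cor}
\begin{IEEEproof}
For 1), choose $\delta>0$ with $|R-\delta|^+\notin\mcf C_0$. Once $\Delta_n(1/2)\le n\delta$, Theorem~\ref{thm:main} excludes success above $1/2$. Part 2) follows from the definition of $\mcf C_*$. For 3), choose $\delta>0$ with $|R-\delta|^+\notin\mcf C_*$, and put $c=\min\{\delta/2,\ \delta^2/(16\beta)\}$. Then $\Delta_n(e^{-cn})\le n\delta$, so Theorem~\ref{thm:main} excludes success $e^{-cn}$ or more.
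\end{IEEEproof}

The codes built in Theorem~\ref{thm:convert}.1 have vanishing error at all receivers together. Thus part 1) also holds when the error event is that at least one receiver fails.

The next result shows that the necessary condition of~\cite{GW} characterizes $\mcf C_*$.

\begin{cor}\label{cor:fano}\textbf{(Converse to the strong Fano's inequality)}
$\mcf C_*$ is the closure of the set of limiting rate vectors of sequences of encoders that satisfy
\begin{equation}\label{eq:fano}
\max_{P_M}H(M_{S_k}|Y_k^n)=o(n)\qquad\text{for all }k .
\end{equation}
Here $P_M$ ranges over all joint distributions of the messages.
\end{cor}
\begin{IEEEproof}
For codes with maximum error at most $\epsilon<1$, Lemma~\ref{lem:soft} gives
\[
H(M_j|Y_k^n)\le\E[-\log\pi_{kj}(M_j|Y_k^n)]\le\Delta_n(1-\epsilon)
\]
under every $P_M$. Summing over $j\in S_k$ yields~\eqref{eq:fano}.

Conversely, fix $j\in S_k$ and restrict to conditional distributions $\pi\ge1/(2|\mcf M_j|)$. On this compact convex set, $\E[-\log\pi(M_j|Y_k^n)]$ is continuous and convex in $\pi$. It is linear in $P_M$. For each $P_M$, the average of the posterior and the uniform distribution makes it at most $H(M_j|Y_k^n)+\log2$. By the minimax theorem, a single $\pi$ makes it at most $\max_{P_M}H(M_j|Y_k^n)+\log2$ for every $P_M$, including the point masses. So~\eqref{eq:fano} implies uncertainty $o(n)$, and Theorem~\ref{thm:convert}.2 applies.
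\end{IEEEproof}

We turn to Gaussian channels. In each channel use receiver $k$ now observes $H_kx+Z_k$, where $H_k$ is a fixed real matrix and $Z_k$ is a standard normal vector, independent over time. Every codeword of encoder $l$ has energy at most $nP_l$. This includes the Gaussian interference channel with arbitrary gains.

\begin{theorem}\label{thm:gauss}
Suppose a length-$n$ code for a Gaussian channel has success at least $\alpha>0$. For every $p\in(0,1)$, the vector with coordinates
\[
\frac{1-p}{n}\Big|\log|\mcf M_j|-\frac1p\log\frac1\alpha\Big|^+
\]
lies in $\mcf C_*$, and it lies in $\mcf C_0$ if $\alpha>1/2$. Consequently Corollary~\ref{cor:three} holds for Gaussian channels.
\end{theorem}
\begin{IEEEproof}
Borell's inequality~\cite{borell} states that, for independent standard normal vectors $Z,Z'$ and bounded measurable $f\ge0$,
\begin{equation}\label{eq:borell}
\E\log\E\big[f(\sqrt{1-p}\,Z+\sqrt p\,Z')\bigm|Z\big]\ge\frac1p\log\E f(Z)^p .
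\end{equation}
Multiply all codewords by $(1-p)^{-1/2}$, and let each receiver multiply its output by $(1-p)^{1/2}$. Receiver $k$ then holds $y=\mu+\sqrt{1-p}\,Z$, where $\mu$ is its noiseless signal in the original code. With $\varphi_v$ as before, put $\pi_{kj}(v|y)=\E\varphi_v(y+\sqrt p\,Z')$.

Applying~\eqref{eq:borell} to $f=\varphi_{m_j}(\mu+\cdot)$ bounds the mean of $-\log\pi_{kj}(m_j|y)$ by $p^{-1}\log(1/\alpha)$. Each $\varphi_v$ has positive integral over some ball. Hence $-\log\pi_{kj}(v|y)=O(1+\|y\|^2)$, and the variance is finite. The amplified code still has success at least $\alpha$, since a receiver may add $\sqrt p\,Z'$ itself and run $\Phi_k$.

Theorem~\ref{thm:convert} now applies at powers $P_l/(1-p)$. Staying silent for a fraction $p$ of the time restores the powers $P_l$ and multiplies the rates by $1-p$. Finally, the proof of Corollary~\ref{cor:three} goes through on choosing $\delta\in(0,1)$ with $(1-\delta)|R-\delta|^+$ outside the region in question, $p=\delta$, and $c=\delta^2$.
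\end{IEEEproof}

\section{Failure of the strong converse at one half}\label{sec:fail}

\begin{define}\label{def:adder}
Let $q$ be prime and $d\ge0$ an integer. The \emph{$(q,d)$ adder channel} is the deterministic two-user MAC with inputs $x=(u,a)$ and $z=(v,b)$ in $\mathbb F_q^d\times\mathbb F_q$, and output
\[
\big(u,\ v,\ \{a,\ b+\langle u,v\rangle\}\big),
\]
whose last entry is an unordered pair. Its sum capacity at maximum error $\epsilon$ is denoted by $C_\epsilon(q,d)$.
\end{define}

For $d=0$ this is the two-user $q$-ary adder channel of Chang and Wolf~\cite{CW}. Its users can avoid all confusion by taking disjoint halves of the alphabet. The inner product is there to make that remedy expensive when $d>0$.

\begin{lemma}\label{lem:list}
For every integer $\ell\ge2$,
\[
C_{1-1/\ell}(q,d)\ge\Big(2d+2-\frac1\ell\Big)\log q-\log2 .
\]
\end{lemma}
\begin{IEEEproof}
There are $2^\ell$ partitions of $\ell+1$ objects into at most two classes. So $\ell+1$ independent uniform symbols take at most two values with probability at most $\kappa\defn2^\ell q^{1-\ell}$. If $\kappa\ge1$, the claim follows by fixing $b$. Otherwise draw $M=\lfloor\kappa^{-n/\ell}\rfloor$ independent uniform words in $\mathbb F_q^n$. Call a set of $\ell+1$ indices bad if their words take at most two values in every coordinate. The expected number of bad sets is at most $\binom M{\ell+1}\kappa^n\le M/2$. In some realization, deleting an index from each bad set leaves at least $M/2$ indices and no bad set.

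Let user 1 send an arbitrary $(u^n,a^n)$. Let user 2 send an arbitrary $v^n$, together with the word $b^n$ of a remaining index. The output reveals $u^n$ and $v^n$, and confines each $b_t$ to two values. At most $\ell$ indices are consistent with this, and each of them determines $a^n$. A uniform guess has success at least $1/\ell$. The sum rate tends to $(2d+1)\log q-\frac1\ell\log\kappa$, which is the stated value.
\end{IEEEproof}

For the upper bounds, call $(x,z)$ a \emph{tie} if $a=b+\langle u,v\rangle$. Let $g(x,z)=(u,v)$ at a tie, and $g(x,z)=(x,z)$ otherwise. Write $g^n$ for its coordinatewise extension to sequences.

\begin{lemma}\label{lem:swap}
Let $A$ and $B$ be the sets of codewords of a code with success greater than $2^{-i}$, where $i\ge1$ is an integer. Let $D$ be the size of the largest fiber of $g^n$ on $A\times B$. If $i=1$, then $D=1$. In general $D=O(q^{n(1-\eta_i)})$, where $\eta_i\defn2^{1-i}/i$ and the implied constant depends only on $i$ and $q$.
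\end{lemma}
\begin{IEEEproof}
The channel is deterministic, so fewer than $2^i$ message pairs can share an output.

The members of a fiber have the same $u^n$ and $v^n$ and the same set $I$ of tied coordinates, and they agree outside $I$. Each is therefore specified by its word $e=(a_t)_{t\in I}$. Write it as $(x(e),z(e))$, with $e$ ranging over a set $G\subseteq\mathbb F_q^I$. For any $e,e'\in G$, the crossed pair $(x(e),z(e'))$ also lies in $A\times B$. Its output depends on $e$ and $e'$ only through the unordered pairs $\{e_t,e'_t\}$, $t\in I$. In particular $(e,e')$ and $(e',e)$ give the same output, which settles the case $i=1$.

For $i\ge2$, split $I$ into $i$ parts of size at most $\lceil n/i\rceil$. This presents $G$ as an $i$-partite $i$-uniform hypergraph on $\nu\le iq^{\lceil n/i\rceil}$ vertices. Suppose it contained a box, that is, a product of $i$ two-element sets. Pairing each corner with the opposite corner would give $2^i$ input pairs with one output, which is impossible. By Erd\H{o}s' theorem~\cite{erdos}, a box-free $i$-uniform hypergraph on $\nu$ vertices has $O(\nu^{\,i-2^{1-i}})$ edges. This is the stated bound.
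\end{IEEEproof}

A good code thus cannot have too many ties. The next two lemmas show that large codebooks must have many. Expectations below are over independent uniform inputs.

\begin{lemma}\label{lem:tensor}
Let $\lambda>0$ and $\phi(x,z)=1+\lambda\one\{(x,z)\text{ is a tie}\}$. Suppose that for some $p,c>0$,
\begin{equation}\label{eq:two}
\E[\phi(x,z)f(x)h(z)]\ge c\,\|f\|_p\|h\|_p\qquad\text{for all }f,h\ge0 .
\end{equation}
Then $A$, $B$ and $D$ in Lemma~\ref{lem:swap} satisfy
\[
\frac1n\log(|A||B|)\le(2d+2)\log q+p\Big[\log\frac{1+\lambda q^{-2}}{c}+\frac1n\log D\Big].
\]
\end{lemma}
\begin{IEEEproof}
Let $\phi^n=\prod_t\phi(x_t,z_t)$. Inequality~\eqref{eq:two} holds for $\phi^n$ with constant $c^n$. Indeed, fix the first coordinates and use induction on the others, then apply~\eqref{eq:two} to $x_1\mapsto\|f(x_1,\cdot)\|_p$ and $z_1\mapsto\|h(z_1,\cdot)\|_p$. In particular,
\[
\E[\phi^n\one_A\one_B]\ge c^n\big(|A||B|\,q^{-(2d+2)n}\big)^{1/p}.
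\]
On the other hand, $\phi$ is a function of $g$, and its sum over the values of $g$ is
\[
q^{2d}(1+\lambda)+q^{2d}(q^2-q)\le q^{2d+2}(1+\lambda q^{-2}).
\]
Each value of $g^n$ occurs at most $D$ times on $A\times B$. Hence $\E[\phi^n\one_A\one_B]\le D(1+\lambda q^{-2})^n$. Compare the two bounds.
\end{IEEEproof}

\begin{lemma}\label{lem:single}
Inequality~\eqref{eq:two} holds in each of the following cases:
\begin{enumerate}
\item $d=12$, $q\ge97$, $\lambda=q^2$, $p=3/4$, and $c=q/16$;
\item $d=0$, $\lambda=q^{3/2}$, $p\in(0,1)$, and $c=(4^{p-1}+3q^{-p/8})^{-1/p}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We may assume that neither $f$ nor $h$ vanishes identically.

1) Scale to $\|f\|_p=\|h\|_p=1$, so that $\E f,\E h\ge1$. If either mean is at least $q$, then $\phi\ge1$ finishes the proof. Otherwise let $\tau=(2q)^4$ and $\tilde f=f\one\{f\le\tau\}$, and define $\tilde h$ likewise. Since
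\[
\E\big[f^{3/4}\one\{f>\tau\}\big]\le\tau^{-1/4}\,\E f\le\tfrac12,
\]
we have $\E\tilde f\ge\|\tilde f\|_{3/4}\ge2^{-4/3}$, and the same for $\tilde h$. Thus $\sigma\defn\E\tilde f\,\E\tilde h\ge1/8$, and
\[
\|\tilde f\|_2\|\tilde h\|_2\le\tau\sqrt\sigma\le3\tau\sigma .
\]
Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. The indicator of a tie is $\frac1q\sum_{\xi\in\mathbb F_q}\chi\big(\xi(a-b-\langle u,v\rangle)\big)$. For $\xi\ne0$ the matrix $\big(\chi(-\xi\langle u,v\rangle)\big)_{u,v}$ is $q^{d/2}$ times a unitary matrix. Averaging first over $a$ and $b$, we get
\[
\big|\E\big[\chi\big(\xi(a-b-\langle u,v\rangle)\big)\tilde f(x)\tilde h(z)\big]\big|\le q^{-d/2}\|\tilde f\|_2\|\tilde h\|_2\le48\sigma q^{-2}.
\]
For $\xi=0$ the same expectation equals $\sigma$. Therefore
\[
\E[\phi fh]\ge q^2\Big(\frac\sigma q-\frac{48\sigma}{q^2}\Big)\ge\frac{q\sigma}2\ge\frac q{16}.
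\]

2) Scale to $\E f=\E h=1$, so that $\|f\|_p,\|h\|_p\le1$. The left side of~\eqref{eq:two} equals $1+\sqrt q\,\E[f(a)h(a)]$. If $\E[f(a)h(a)]\ge q^{-1/4}$, this is at least $q^{1/4}\ge c$. Otherwise
\[
\E\min(f,h)^p\le\big(\E[f(a)h(a)]\big)^{p/2}\le q^{-p/8}.
\]
Let $s$ be the probability that $f(a)\ge h(a)$. H\"older's inequality on this event and on its complement gives
\[
\E f^p\le s^{1-p}+q^{-p/8},\qquad\E h^p\le(1-s)^{1-p}+q^{-p/8}.
\]
The product is at most $4^{p-1}+3q^{-p/8}=c^{-p}$. So $c\|f\|_p\|h\|_p\le1\le\E[\phi fh]$.
\end{IEEEproof}

\begin{theorem}\label{thm:fail}\textbf{(Sharpness of the threshold)}
\begin{enumerate}
\item For every prime $q\ge97$ and every $\epsilon\in(0,1/2)$,
\[
C_{1/2}(q,12)-C_\epsilon(q,12)\ge\tfrac14\log q-5\log2 .
\]
\item The number of distinct values taken by $\epsilon\mapsto C_\epsilon(q,12)$ tends to infinity with $q$.
\item For the $q$-ary adder channel, as $q\to\infty$,
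\[
C_\epsilon(q,0)=2\log q-2\log2+o(1)\quad\text{for }\epsilon\in(0,1/2),\qquad
\lim_{\epsilon\to1}C_\epsilon(q,0)=2\log q-\log2+o(1).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $\epsilon<1-2^{-i}$, each codeword serves fewer than $2^i$ messages. Counting codewords in place of messages therefore does not change the limiting rate. Lemmas~\ref{lem:swap}, \ref{lem:tensor} and~\ref{lem:single}.1 give
\begin{equation}\label{eq:upper}
C_\epsilon(q,12)\le\Big(26-\frac34\eta_i\Big)\log q+4\log2\qquad\text{for }\epsilon<1-2^{-i}.
\end{equation}
For 1), compare the case $i=1$, where $\eta_1=1$, with Lemma~\ref{lem:list} for $\ell=2$.

For 2), given $\epsilon<1$ choose $i$ with $\epsilon<1-2^{-i}$, and then $\ell>4/(3\eta_i)$. By~\eqref{eq:upper} and Lemma~\ref{lem:list}, $C_{1-1/\ell}(q,12)>C_\epsilon(q,12)$ for all large $q$. This step can be repeated any fixed number of times.

For 3), let $\epsilon<1/2$. Lemmas~\ref{lem:swap}, \ref{lem:tensor} and~\ref{lem:single}.2 give
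\[
C_\epsilon(q,0)\le2\log q+\log\big(4^{p-1}+3q^{-p/8}\big)+p\log\big(1+q^{-1/2}\big).
\]
Let $q\to\infty$ and then $p\to0$. Disjoint alphabets achieve the matching rate $\log(\lfloor q/2\rfloor\lceil q/2\rceil)$ without error. For the second formula, Lemma~\ref{lem:list} with $\ell\to\infty$ gives the lower bound. Counting outputs gives $(1-\epsilon)|\mcf M_1||\mcf M_2|\le\big(q(q+1)/2\big)^n$, which is the upper bound.
\end{IEEEproof}

\begin{remark}\normalfont
Stochastic decoders are not essential to these examples. Append an independent fair bit to each channel output. The upper bounds are unchanged, since a stochastic decoder could have generated the bits. A deterministic decoder can now make the uniform guess of Lemma~\ref{lem:list} whenever $\ell$ is a power of two, and such $\ell$ suffice for Theorem~\ref{thm:fail}.
\end{remark}

\section{Concluding remarks}\label{sec:end}

Under maximum error, a multi-terminal memoryless channel has two capacity regions. Inside $\mcf C_0$ the best success tends to one. Between $\mcf C_0$ and $\mcf C_*$ it is bounded away from zero but is at most $1/2$. Beyond $\mcf C_*$ it decays exponentially. The middle regime can be nonempty for two-user MACs, and the value $1/2$ can be attained in it. Since the strong Fano's inequality~\eqref{eq:fano} describes $\mcf C_*$, that inequality alone cannot give the converse at $\mcf C_0$ in general. The additional information used here is that a decoder with error below $1/2$ prefers the true message to each single alternative.

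The following questions are not settled by these results.
\begin{itemize}
\item \emph{Average error.} Our construction needs every message tuple to be decoded with non-negligible probability. It does not decide the average-error strong converse for the general interference channel.
\item \emph{The range $1/2\le\epsilon<1$.} For deterministic channels, $\mcf C_\epsilon$ depends only on $\lfloor1/(1-\epsilon)\rfloor$. We do not know whether the same is true of noisy channels.
\item \emph{The second-order term.} For point-to-point DMCs with $\epsilon<1/2$, the $\sqrt n$ term in~\eqref{eq:main} can be replaced by $O(\log n)$. We do not know whether this is possible with several encoders.
\end{itemize}

\end{document}
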